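\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}}
\def\proof{\noindent{\it Proof.\ }}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Gaussian Approximation in a Random Graph Growth Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A graph is grown by drawing at random from a pool which initially holds $N$ vertices and receives an edge once both of its endpoints have been drawn. Farber, Gnedin and Mannan proved a functional central limit theorem for the number of edges present when the $n$th vertex is drawn, on the scale $n\asymp N$. We show that the exact rate in their theorem is $N^{-1/2}\log^2N$. The result extends to all subgraph counts and to growing simplicial complexes, with exact rate $N^{-1/2}\log^{d+1}N$ in dimension $d$. For the edge count we also prove a local limit theorem, and determine the Kolmogorov distance to the normal law, up to absolute constants, for all $3\le n\le N$. In particular, the edge count is asymptotically normal if and only if $n/N^{1/3}\to\infty$ and $N-n\to\infty$.
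\end{abstract}

\section{The growth model}

We study the random graph process introduced by Farber, Gnedin and Mannan \cite{FGM}. A pool initially consists of $N$ vertices. At every step one element, chosen uniformly, leaves the pool and is declared occupied. An edge enters the pool as soon as both of its endpoints are occupied. Number the vertices in the order of occupation, and let $X_n$ be the number of occupied edges at the moment when vertex $n$ is occupied. Write $\mu_n$ and $\sigma_n^2$ for its mean and variance, and set $X_0=0$.

Throughout we use the functions
$$\lambda(t)=-\log(1-t),\qquad \alpha(t)=\lambda(t)-t,\qquad \beta(t)=\frac{\alpha(t)}{1-t}.$$
The main result of \cite{FGM}, Theorem 4, is the weak convergence in $D[0,1]$
\begin{equation}\label{FGM}
Y_N(t):=\frac{X_{\lfloor tN\rfloor}-N^2\int_0^t\alpha(s)\dd s}{N^{3/2}}
~\Rightarrow~Y(t):=(1-t)\int_0^t\beta(s)\dd B(s),
\end{equation}
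where $B$ is a Brownian motion. The same paper finds Poisson process limits for $n\asymp N^{1/3}$ and for bounded $N-n$. No rate is given in (\ref{FGM}). Moreover, since $Y(0)=Y(1)=0$, the limit law of $X_n$ is left open for $N^{1/3}\ll n\ll N$ and for $1\ll N-n\ll N$. We settle both questions, with matching upper and lower bounds.

First, Theorem \ref{T1} shows that the best possible coupling of $Y_N$ and $Y$ has uniform error of order $N^{-1/2}\log^2N$, and that this is also the order of the Prohorov distance between their laws. We prove this for the count of any fixed subcomplex in a growing simplicial complex. An extension to complexes is named in \cite{FGM} as the motivation for the model, and is left open there.

Second, Theorem \ref{T3} shows that for all $3\le n\le N$
\begin{equation}\label{BE}
D_n:=\sup_x\big|\prob[X_n\le\mu_n+x\sigma_n]-\Phi(x)\big|
~\asymp~\min\left\{1,~\Big|\frac nN-t_*\Big|\,\eps_n+\frac1N\right\},
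\end{equation}
where
$$\eps_n:=\left(\frac N{n^3}+\frac1n+\frac1{N-n+1}\right)^{1/2}$$
and $t_*\approx0.884$ is the unique time at which the limiting skewness changes sign. Thus, as the graph grows, the error of the normal approximation passes through the orders
$$\underbrace{\sqrt{N/n^3}}_{N^{1/3}\le n\le N^{1/2}}\qquad
\underbrace{n^{-1/2}}_{N^{1/2}\le n\le N/2}\qquad
\underbrace{N^{-1}}_{n=t_*N+O(\sqrt N)}\qquad
\underbrace{(N-n+1)^{-1/2}}_{N-n\ll N}.$$
On the way we obtain a local Edgeworth expansion (Theorem \ref{T2}). We do not identify the best constants, and (\ref{BE}) concerns the edge count only.

We know of no earlier refinement of (\ref{FGM}). The closest related model is the graph with immigrating vertices of Aldous and Pittel \cite{AP}, for which Dey and Terlov \cite[Appendix A]{DT} found limit laws of the edge and triangle counts. Functional limit theorems for subgraph counts in dynamic Erd\H{o}s--R\'enyi graphs appear in \cite{HKM}. The general martingale Berry--Esseen bounds lose at least a logarithmic factor \cite{Bolthausen}, so they do not yield (\ref{BE}).

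{\it Notation:} $\Phi$ is the standard normal distribution function, $\|\cdot\|_p$ is the $L^p$ norm, and $m_j:=N-j+1$. Positive constants $c,C$ may change from line to line. They may depend on the complex being counted and on the order of a moment or derivative, but not on $n$ or $N$. We write $f\asymp g$ for $cg\le f\le Cg$.

\section{Exponential clocks}

To grow a complex, let every simplex on the $N$ vertices enter the pool as soon as all its proper faces are occupied, and sample from the pool as before. We embed this process in continuous time, in the way familiar for urns \cite{AK}. Each simplex has an independent standard exponential clock, which starts when the simplex enters the pool. The simplex is occupied when its clock rings. By lack of memory, the next element to be occupied is always uniform over the pool. Ignoring the simplices of dimension two or more gives the graph process.

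Vertex $n$ is occupied at time
$$\tau_n=\sum_{j=1}^n\frac{E_j}{m_j},$$
where the $E_j$ are independent standard exponential variables, independent of the clocks of the simplices of positive dimension. Given $\tau=(\tau_j)$, the edges $\{i,j\}$ with $i<j\le n$ are missing at time $\tau_n$ independently, with probabilities
\begin{equation}\label{U}
U_j=e^{-(\tau_n-\tau_j)}.
\end{equation}
For $j<n$ the variable $U_j$ is a uniform order statistic, with law ${\rm Beta}(m_n,n-j)$ and mean $m_n/m_j$. Hence
\begin{equation}\label{a}
a_n:=\mu_n-\mu_{n-1}=\sum_{j=1}^{n-1}\frac{j-1}{m_j},\qquad {n\choose2}-\mu_n=m_na_n+n-1.
\end{equation}

Now fix a simplicial complex $H$ with $r$ vertices and dimension $d\ge1$. Let $X_n^H$ be the number of subcomplexes isomorphic to $H$ in the complex occupied at time $\tau_n$, and let $c_H$ be the number of copies of $H$ in the full simplex on $r$ vertices. Then
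\begin{equation}\label{cond}
\bar X^H_n:=\me[X_n^H\,|\,\tau]=\sum_{1\le j_1<\dots<j_r\le n}p(\tau_{j_2}-\tau_{j_1},\dots,\tau_{j_r}-\tau_{j_{r-1}},\tau_n-\tau_{j_r}).
\end{equation}
Here $p(y)$, for $y\in[0,\infty)^r$, is the expected number of copies on $r$ given vertices which were occupied at intervals $y_1,\dots,y_{r-1}$, counted at time $y_r$ after the last of them. Clearly $0\le p\le c_H$, and $p$ is nondecreasing in $y_r$.

\begin{lemma}\label{Lp}
The function $c_H-p$ is smooth. Together with its partial derivatives of orders one and two, it is bounded in absolute value by $C(1+y_r)^{d-1}e^{-y_r}$. For $y_r\ge2$,
\begin{equation}\label{plow}
\frac{\partial p}{\partial y_r}(y)\ge c\,y_r^{d-1}e^{-y_r}.
\end{equation}
\end{lemma}

\proof Consider only the simplices of dimensions $1,\dots,d$ on the $r$ given vertices. While exactly $i$ of these vertices are occupied, the set of occupied simplices is a finite Markov chain with some generator $Q_i$. Thus
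$$c_H-p(y)={\bf u}\,e^{y_1Q_1}\cdots e^{y_rQ_r}\,{\bf w},$$
where ${\bf u}$ is the unit mass at the empty state and ${\bf w}$ counts the incomplete copies of $H$. Under $Q_r$, from any state, the time needed to occupy everything is at most the maximum, over chains of faces, of a sum of $d$ independent clocks. So the entries of $e^{y_rQ_r}{\bf w}$ are at most $C(1+y_r)^{d-1}e^{-y_r}$. Differentiation inserts a bounded factor $Q_i$ to the left of $e^{y_iQ_i}$, and the matrices $e^{y_iQ_i}$ are stochastic. This proves the upper bounds.

The derivative in (\ref{plow}) is the expected rate at which copies are completed. Choose a copy of $H$ containing a chain $F_1\subset\dots\subset F_d$, with $\dim F_i=i$, such that $F_1$ contains the last vertex. Let $\eta_i$ be the clock of $F_i$. Suppose that the other clocks sum to at most $1$, and that
$$\eta_1+\dots+\eta_{d-1}\le y_r-1,\qquad \eta_1+\dots+\eta_d>y_r.$$
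This has probability $c\,(y_r-1)^{d-1}e^{-y_r}$. On this event $F_d$ is the only missing simplex, and in that state the copy is completed at rate one. \qed

\section{The limit curve and the Gaussian bridge}

The time $\tau_{\lfloor sN\rfloor}$ will turn out to be close to $\lambda(s)+N^{-1/2}\zeta(s)$, where
$$\zeta(s)=\int_0^s\frac{{\rm d}B(v)}{1-v}.$$
Linearising (\ref{cond}) suggests the following definitions. For $t<1$ let $T_t=\{0<s_1<\dots<s_r<t\}$, and for a function $g$ on $[0,t]$ put
$$\Delta g=\big(g(s_2)-g(s_1),\dots,g(s_r)-g(s_{r-1}),\,g(t)-g(s_r)\big).$$
Define
$$\varphi^H(t)=\int_{T_t}p(\Delta\lambda)\dd s,\qquad Y^H(t)=\int_{T_t}\nabla p(\Delta\lambda)\cdot\Delta\zeta\dd s,$$
with $\varphi^H(1)=c_H/r!$ and $Y^H(1)=0$, and let
$$Y_N^H(t)=\sqrt N\left(N^{-r}X^H_{\lfloor tN\rfloor}-\varphi^H(t)\right).$$
If $H$ is an edge, then $p(y)=1-e^{-y_2}$ and $\varphi^H(t)=\int_0^t\alpha(s)\dd s$. Integration by parts gives
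$$Y^H(t)=(1-t)\int_0^t\alpha'(s)\big(\zeta(t)-\zeta(s)\big)\dd s=Y(t).$$
So in this case $Y_N^H$ and $Y^H$ are the processes in (\ref{FGM}).

For $y=\Delta\lambda$ we have $e^{-y_r}=(1-t)/(1-s_r)$, whence
\begin{equation}\label{omega}
\int_{T_t}(1+y_r)^{d-1}e^{-y_r}\dd s\le\omega(t):=(1-t)(1+\lambda(t))^d.
\end{equation}
By Lemma \ref{Lp},
\begin{equation}\label{end}
0\le\varphi^H(1)-\varphi^H(t)\le C\omega(t),\qquad |Y^H(t)|\le C\omega(t)\sup_{s\le t}|\zeta(s)|.
\end{equation}
The process $\zeta$ is a Brownian motion run with the clock $s/(1-s)$. Apply the reflection principle on each interval $\{k\le\lambda(s)<k+1\}$ and sum over $k$. This shows that for $x\ge1$, with probability at least $1-e^{-x}/3$,
\begin{equation}\label{zeta}
|\zeta(s)|\le C\sqrt{\frac{x+\lambda(s)}{1-s}}\qquad\mbox{for all }s<1.
\end{equation}
In particular, the centred Gaussian process $Y^H$ is continuous on $[0,1]$.

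\section{Strong approximation}

The error in the following theorem has two sources. One logarithm comes from the largest of the $E_j$. The other $d$ come from the rate at which copies of $H$ are completed late in the process.

\begin{theorem}\label{T1}
{\rm (i)} For each $N\ge3$ the growth process and $B$ can be coupled so that, for every $H$ of dimension $d\ge1$ and every $x\ge\log N$,
$$\prob\left[\sup_{0\le t\le1}|Y_N^H(t)-Y^H(t)|>C\,\frac{x\log^dN}{\sqrt N}\right]\le e^{-x}.$$
{\rm (ii)} Under any sequence of couplings, as $N\to\infty$,
$$\prob\left[\max_{n\le N}|Y_N^H(n/N)-Y^H(n/N)|>c\,\frac{\log^{d+1}N}{\sqrt N}\right]\to1.$$
{\rm (iii)} As $N\to\infty$, the Prohorov distance between the laws of $Y_N^H$ and $Y^H$ on the Skorohod space $D[0,1]$ is of exact order $N^{-1/2}\log^{d+1}N$.
\end{theorem}

\proof We use the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}. It states that the partial sums $\Sigma_k$ of i.i.d.\ variables with mean $0$, variance $1$ and a moment generating function finite near $0$ can be coupled with a Brownian motion $W$ so that
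$$\prob\Big[\max_{k\le N}|\Sigma_k-W(k)|>C\log N+y\Big]\le Ce^{-cy},\qquad y>0.$$
Apply it to $E_j-1$, put $B(s)=N^{-1/2}W(Ns)$, and take the remaining clocks independent of $(E_j)$ and $W$. Let
$$R(u)=E_1+\dots+E_{\lceil u\rceil}-u-W(u).$$
Allowing for the oscillation of $W$ on unit intervals, we get $\sup_{u\le N}|R(u)|\le Cx$ with probability at least $1-e^{-x}/3$. The jump $E_j$ of $R$ is located at $u=j-1$, where $N-u=m_j$. So for $u=sN<N$,
$$\tau_{\lceil u\rceil}-\lambda(s)-\frac{\zeta(s)}{\sqrt N}=\int_{[0,u)}\frac{{\rm d}R(v)}{N-v}=\frac{R(u)}{N-u}-\int_0^u\frac{R(v)}{(N-v)^2}\dd v.$$
Also $E_j\le2\sup|R|$. Writing $\tau(s)=\tau_{\lfloor sN\rfloor}$, we obtain on the same event
\begin{equation}\label{tau}
\left|\tau(s)-\lambda(s)-\frac{\zeta(s)}{\sqrt N}\right|\le\frac{Cx}{N(1-s)}\qquad\mbox{for all }s<1.
\end{equation}

Next we use McDiarmid's inequality \cite{McDiarmid}: if a function of independent variables changes by at most $b_i$ when the $i$th variable is altered, then it deviates from its mean by more than $y$ with probability at most $2\exp(-2y^2/\sum b_i^2)$. Given $\tau$, altering the clock of a simplex with $k\ge2$ vertices affects only the simplices containing it, and so changes $X_n^H$ by at most $c_HN^{r-k}$. Thus $\sum b_i^2\le CN^{2r-2}$, and with probability at least $1-e^{-x}/3$,
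\begin{equation}\label{noise}
\max_{n\le N}|X_n^H-\bar X_n^H|\le CN^{r-1}\sqrt x.
\end{equation}

(i) Assume (\ref{zeta}), (\ref{tau}) and (\ref{noise}). If $x\ge N$, the bounds $|Y_N^H|\le C\sqrt N$ and $|Y^H|\le C\sqrt x$ suffice. Otherwise let $t_0=1-x/N$. The cubes $\prod_i[j_i/N,(j_i+1)/N)$ with $1\le j_1<\dots<j_r<\lfloor tN\rfloor$ fill $T_t$ up to volume $O(1/N)$. As $p$ is bounded, (\ref{cond}) and (\ref{noise}) give
$$N^{-r}X^H_{\lfloor tN\rfloor}=\int_{T_t}p(\Delta\tau)\dd s+O(\sqrt x/N).$$

Let $t\le t_0$, so that $\eta:=x/(N(1-t))\le1$ and $\lambda(t)\le\log N\le x$. On $T_t$ we have
$$\Delta\tau-\Delta\lambda=N^{-1/2}\Delta\zeta+O(\eta)=O(\sqrt\eta).$$
The segment from $\Delta\lambda$ to $\Delta\tau$ lies in $[0,\infty)^r$ and has bounded length. Hence Taylor's formula, Lemma \ref{Lp} and (\ref{omega}) yield
\begin{equation}\label{lin}
\left|N^{-r}X^H_{\lfloor tN\rfloor}-\varphi^H(t)-\frac{Y^H(t)}{\sqrt N}\right|\le C\eta\,\omega(t)\le C\,\frac{x\log^dN}N.
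\end{equation}

For $t\ge t_0$, (\ref{end}) and (\ref{zeta}) bound both $\varphi^H(1)-\varphi^H(t)$ and $N^{-1/2}|Y^H(t)|$ by $C\omega(t_0)\le CN^{-1}x\log^dN$. By monotonicity of the count and (\ref{lin}) at $t_0$,
$$0\le\varphi^H(1)-N^{-r}X^H_{\lfloor tN\rfloor}\le\varphi^H(1)-N^{-r}X^H_{\lfloor t_0N\rfloor}\le C\,\frac{x\log^dN}N.$$
This proves (i).

(ii) Let $I=\{n:\sqrt N\le m_n\le2\sqrt N\}$. With probability tending to one, some $n\in I$ has $E_n\ge\frac13\log N$. By Kolmogorov's inequality, with probability tending to one, $|\tau_j-\log(N/m_j)|\le1$ whenever $m_j\ge\sqrt N$. On these events, for $N^{3/4}\le m_j\le N/2$ and $v\in[\tau_{n-1},\tau_n]$,
$$v-\tau_j=\log(m_j/m_n)+O(1)\asymp\log N.$$
Keep only the terms of (\ref{cond}) in which $j_r$ is such a $j$. By (\ref{plow}),
$$\bar X_n^H-\bar X_{n-1}^H\ge c\,\frac{E_n}{m_n}\sum_{N^{3/4}\le m_j\le N/2}{j-1\choose r-1}\frac{m_n}{m_j}\log^{d-1}N\ge cN^{r-1}\log^{d+1}N.$$
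By (\ref{noise}) with $x=\log N$, the process $Y_N^H$ therefore has, with probability tending to one, a jump of size at least $cN^{-1/2}\log^{d+1}N$ at some $n/N$ with $n\in I$.

Now let $t=(n-1)/N$ and $t'=n/N$ with $n\in I$. Passing from $t$ to $t'$ adds volume $O(1/N)$ to $T_t$, and changes the last coordinate of $\Delta\lambda$ by $O(1/m_n)$. By Lemma \ref{Lp} and (\ref{omega}), $|\varphi^H(t')-\varphi^H(t)|\le CN^{-1}\log^dN$ and
$$|Y^H(t')-Y^H(t)|\le C\,\frac{\log^dN}N\sup_{s\le t'}|\zeta(s)|+C\omega(t)\,|\zeta(t')-\zeta(t)|.$$
The Gaussian variable $(1-t)(\zeta(t')-\zeta(t))$ has variance $O(1/N)$. So, by (\ref{zeta}) and a union bound, the right side is $O(N^{-1/2}\log^{d+1/2}N)$ for all $n\in I$, with probability tending to one. These increments of $\sqrt N\varphi^H$ and $Y^H$ are of smaller order than the jump just found, which proves (ii).

(iii) The upper bound follows from (i) with $x=\log N$. For the lower bound use the jump found in (ii): a path with a jump of size $y$ is at Skorohod distance at least $y/2$ from every continuous path. \qed

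\medskip
The coupling does not depend on $H$. Thus the face numbers and subgraph counts converge jointly, to bridges driven by a single Brownian motion. The derivation of (\ref{tau}) follows the approach of Cs\"org\H{o} and R\'ev\'esz \cite{CR} to quantile processes. Conditioning on the vertex variables is a standard step for generalised $U$-statistics \cite{JN}.

\section{A martingale with polynomial moments}

From now on we count edges only. Let $({\cal F}_j)$ be the filtration of $(X_j)$. We use the martingale found in \cite[Section 3]{FGM},
$$M_j=\frac{X_j-\mu_j}{m_j},\qquad M_0=0.$$
Given ${\cal F}_{j-1}$, the increment $X_j-X_{j-1}$ is mixed binomial, with ${j-1\choose2}-X_{j-1}$ trials and a ${\rm Beta}(1,m_j)$ success probability. Its conditional mean is $A_j=a_j-M_{j-1}$, and its $k$th conditional factorial moment is
$$k!\prod_{i=0}^{k-1}\frac{(m_j+1)A_j-i}{m_j+1+i}.$$
As a polynomial in $A_j$, this has coefficients within $O(1/m_j)$ of those of $k!A_j^k$, the factorial moment of a geometric law. Since $m_j(M_j-M_{j-1})=X_j-X_{j-1}-A_j$, it follows that
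\begin{equation}\label{g}
\me[(M_j-M_{j-1})^k\,|\,{\cal F}_{j-1}]=m_j^{-k}g_{j,k}(A_j),\qquad k\ge2,
\end{equation}
where $g_{j,k}$ is a polynomial of degree at most $k$, with bounded coefficients and no constant term. In particular, for $A\ge0$,
$$g_{j,2}(A)=\frac{m_j}{m_j+2}A(A+1),\qquad g_{j,3}(A)=\big(1+O(m_j^{-1})\big)A(A+1)(2A+1),$$
and the coefficient of $A^4$ in $g_{j,4}$ is $9+O(1/m_j)$.

Fix $3\le n\le N$ and abbreviate
$$m=m_n,\quad a=a_n,\quad\sigma=\sigma_n,\quad\eps=\eps_n,\quad\ell=\min(n,m),\quad h=\lfloor\ell/4\rfloor.$$
The case $k=2$ of (\ref{g}) leads to the variance formula of \cite[Section 4]{FGM},
\begin{equation}\label{var}
\sigma^2=m(m+1)\sum_{j=1}^n\frac{a_j(a_j+1)}{(m_j+1)(m_j+2)}.
\end{equation}
Each of the last $h$ terms in the sum (\ref{a}) is at most four times the term $h$ places earlier. So
\begin{equation}\label{slow}
a/5\le a_j\le a\qquad\mbox{for }n-h\le j\le n.
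\end{equation}
Moreover, $a\asymp n^2/N$ if $n\le m$, and $a\ge c$ if $n>m$. Together with (\ref{var}), these facts give
\begin{equation}\label{orders}
\sigma^2\asymp\ell a(1+a),\qquad \eps\asymp\frac{1+a}\sigma,\qquad \frac1m\le\frac1\ell\le\eps^2.
\end{equation}

Normalise the martingale by setting, for $j\le n$,
$$Z_j=\frac m\sigma M_j,\qquad \delta_j=Z_j-Z_{j-1},\qquad S_j=\me Z_j^2,\qquad s_j=S_j-S_{j-1}.$$
Then $Z_n=(X_n-\mu_n)/\sigma$ and $S_n=1$. By (\ref{g}),
$$\me[\delta_j^k\,|\,{\cal F}_{j-1}]=q_{j,k}(Z_{j-1}),\qquad q_{j,k}(z)=\Big(\frac m{\sigma m_j}\Big)^kg_{j,k}\Big(a_j-\frac{\sigma z}m\Big).$$
The weights $w_j=m^2/(\ell m_j^2)$ satisfy $w_j\le\eps^2$ and $\sum_{j\le n}w_j\le2$. We claim that
\begin{equation}\label{coef}
|\mbox{coefficient of $z^\nu$ in $q_{j,k}$}|\le Cw_j\,\eps^{k+\nu-2}.
\end{equation}
Indeed, for $\nu=0$ the coefficient is at most $C\ell w_j\,a(1+a)^{k-1}/\sigma^k$ in absolute value. For $\nu\ge1$ it is at most $C\ell w_j\,\eps^{k-\nu}m^{-\nu}$. In both cases (\ref{orders}) applies.

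Suppose that $\eps\le1$. Then
\begin{equation}\label{mom}
\me[|\delta_j|^k\,|\,{\cal F}_{j-1}]\le Cw_j\eps^{k-2}(1+|Z_{j-1}|)^k,\qquad \me|Z_j|^k\le C\qquad(k\ge2).
\end{equation}
The first bound follows from (\ref{coef}) for even $k$, and then from the Cauchy--Schwarz inequality for odd $k$. For even $k$ it gives $\me Z_j^k\le\me Z_{j-1}^k+Cw_j(1+\me Z_{j-1}^k)$ by the binomial expansion. Iterating proves the second bound.

\section{Asymptotics of the cumulants}

The lower bound in (\ref{BE}) will come from
$$\gamma_3=\me Z_n^3,\qquad \gamma_4=\me Z_n^4-3.$$
In this section $N\to\infty$, $\eps\to0$ and $n/N$ converges. The constants may depend on the limit of $n/N$.

\paragraph{The early and late stages.}
We have $\gamma_3=\sum_j(\me\delta_j^3+3\me[Z_{j-1}\delta_j^2])$. By (\ref{coef}) and (\ref{mom}),
\begin{eqnarray}
\gamma_3&=&\sum_{j\le n}\big(q_{j,3}(0)+3q_{j,2}'(0)S_{j-1}\big)+O(\eps^2)\label{skew}\\
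&=&\sum_{j\le n}\frac{m^3a_j(a_j+1)(2a_j+1)}{\sigma^3m_j^3}-3\sum_{j\le n}\frac{m(2a_j+1)}{\sigma m_j^2}S_{j-1}+O(\eps^2).\nonumber
\end{eqnarray}
If $n/N\to0$, the first sum in the last line is of exact order $\eps$ by (\ref{slow}) and (\ref{orders}), while the second is $O(\eps n/N)$. So $\gamma_3\asymp\eps$.

If $n/N\to1$, then $m\to\infty$, $a\sim N\log(N/m)$ and $0\le a-a_j\le N\log(m_j/m)$. Hence $a_j\sim a$ as long as $m_j/m$ is bounded. By (\ref{var}), $\sigma^2\sim ma^2$, and $S_{j-1}\sim m/m_j$ in the same range of $j$. By dominated convergence, each of the two sums is asymptotic to $2m^{-1/2}\int_1^\infty v^{-3}\dd v=m^{-1/2}$. So $\gamma_3\sim-2m^{-1/2}$, and again $|\gamma_3|\asymp\eps$.

\paragraph{The bulk.}
Let the limit of $n/N$ lie in $(0,1)$. For $j\le n$ write $M=M_{j-1}$ and $\xi=M_j-M_{j-1}$. By (\ref{mom}), $\|M\|_k=O(\sqrt N)$ for every $k$. Let $\kappa_2,\kappa_3,\kappa_4$ be the cumulants of $M$. On passing to $M_j$ they increase by
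$$\me\xi^2,\qquad \me\xi^3+3\me[M\xi^2],\qquad \me\xi^4-3(\me\xi^2)^2+4\me[M\xi^3]+6\,{\rm Cov}(M^2,\xi^2).$$
Put $b=a_j/m_j=\beta(j/N)+O(1/N)$. By (\ref{g}), the conditional moments of $\xi$ of orders $2,3,4$ are
$$(b-M/m_j)^2,\qquad 2(b-M/m_j)^3,\qquad 9(b-M/m_j)^4,$$
up to polynomials in $M/m_j$ with coefficients $O(1/N)$. So, up to errors $O(N^{-1/2})$, the three increments equal
$$b^2,\qquad 2b^3-\frac{6b\kappa_2}{m_j},\qquad 6b^4-\frac{24b^2\kappa_2}{m_j}-\frac{12b\kappa_3}{m_j}+\frac{12\kappa_2^2+6\kappa_4}{m_j^2}.$$
Summing them in turn shows that $\kappa_2,\kappa_3,\kappa_4$ are $O(N)$, so the term with $\kappa_4$ is negligible. Therefore the $k$th cumulant of $M_n$ is $Nv_k(n/N)+O(\sqrt N)$, where $v_k(0)=0$ and
$$v_2'=\beta^2,\qquad v_3'=2\beta^3-\frac{6\beta v_2}{1-t},\qquad
v_4'=6\beta^4-\frac{24\beta^2v_2+12\beta v_3}{1-t}+\frac{12v_2^2}{(1-t)^2}.$$
Consequently
\begin{equation}\label{bulk}
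\gamma_3=\frac1{\sqrt N}\,\frac{v_3(n/N)}{v_2(n/N)^{3/2}}+O(N^{-1}),\qquad
\gamma_4=\frac1N\,\frac{v_4(n/N)}{v_2(n/N)^2}+O(N^{-3/2}).
\end{equation}
The two leading terms never vanish together.

\begin{lemma}\label{Lt}
The function $v_3$ has exactly one zero $t_*$ in $(0,1)$. Moreover, $v_3'(t_*)<0$ and $v_4(t_*)<0$.
\end{lemma}

\proof Write $v_3'=2\beta G/(1-t)$ with $G=\alpha\beta-3v_2$. Since $\alpha'=t/(1-t)$,
$$G'=\frac{2\alpha\,(t-\alpha)}{(1-t)^2}.$$
The function $t-\alpha$ is strictly concave, starts from $0$ with slope $1$, and tends to $-\infty$. So $G$ first increases from $0$ and then decreases to $-\infty$, changing sign once. It follows that $v_3$ does the same. Hence $t_*$ is unique, $v_3>0$ on $(0,t_*)$, and $v_3'(t_*)<0$.

Let $\chi=\beta-v_2/\alpha$. Then $\chi(0+)=0$, and direct calculation gives
$$\chi'=\frac{\alpha'}{1-t}+\frac{v_2\alpha'}{\alpha^2}>0,\qquad
v_4'=3\chi v_3'-\frac{6v_2^2}{(1-t)^2}-\frac{12\beta v_3}{1-t}.$$
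As $v_3$ vanishes at both ends of $[0,t_*]$, integration by parts yields
$$v_4(t_*)=-\int_0^{t_*}\left(3\chi'v_3+\frac{6v_2^2}{(1-t)^2}+\frac{12\beta v_3}{1-t}\right){\rm d}t<0.$$
\qed

Numerically $t_*\approx0.884$; the value is not used in the proofs. Combining (\ref{bulk}) and Lemma \ref{Lt} with the early and late stages, we have
\begin{equation}\label{case1}
|\gamma_3|\asymp\eps\qquad\mbox{if }n/N\to t\in[0,1]\setminus\{t_*\},
\end{equation}
\begin{equation}\label{case2}
|\gamma_3|+|\gamma_4|\asymp\Big|\frac nN-t_*\Big|\,\eps+\frac1N\qquad\mbox{if }n/N\to t_*.
\end{equation}

\section{The characteristic function}

Constants are again uniform in $n$ and $N$. Let $f_j(u)=\me e^{\ii uZ_j}$ and $f=f_n$. We expand $f$ by means of the martingale, and prove that it decays by means of the clocks.

For a smooth function $F$, write $F={\cal O}(\eta)$ if for every $\nu\ge0$ there is a constant $C_\nu$ such that $|F^{(\nu)}(u)|\le C_\nu\,\eta\,(1+|u|)^{C_\nu}$ for all real $u$. This property is preserved by differentiation, and by multiplication by $u$ or by $e^{-su^2/2}$ with $0\le s\le1$. For a polynomial $P$, let $\|P\|$ be the largest modulus of a coefficient.

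\begin{lemma}\label{Lexp}
If $\eps\le1$, there is a polynomial $P$ of degree at most $24$ such that
$$f(u)=e^{-u^2/2}P(u)+{\cal O}(\eps^3),\qquad \Big\|P-1-\frac{\gamma_3}6(\ii u)^3\Big\|\le C\eps^2.$$
Also $|\gamma_3|\le C\eps$.
\end{lemma}

\proof The last assertion follows from (\ref{skew}) and (\ref{coef}). Let $\partial={\rm d}/{\rm d}u$. Expand $e^{\ii u\delta_j}$ to the fourth order. The $\nu$th derivative of the remainder is at most $(1+|u|)^5|\delta_j|^{\max(5,\nu)}$ in modulus. So, by (\ref{mom}), $f_j={\cal O}(1)$ and
$$f_j=(1+{\cal A}_j)f_{j-1}+{\cal O}(w_j\eps^3),\qquad {\cal A}_j=\sum_{k=2}^4\frac{(\ii u)^k}{k!}\,q_{j,k}(-\ii\partial).$$
Define the differential operator ${\cal L}_j$ by
$$1+{\cal L}_j=\big(1+s_ju^2/2+s_j^2u^4/8\big)(1+{\cal A}_j).$$
The first factor on the right, multiplied by $e^{-s_ju^2/2}$, equals $1+{\cal O}(s_j^3)$. As $s_j\le Cw_j\le C\eps^2$,
$$f_j=e^{-s_ju^2/2}(1+{\cal L}_j)f_{j-1}+{\cal O}(w_j\eps^3).$$
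Iterating from $f_0=1$ gives
\begin{equation}\label{duh}
f_j=e^{-S_ju^2/2}+\sum_{k\le j}e^{-(S_j-S_{k-1})u^2/2}\,{\cal L}_kf_{k-1}+{\cal O}(\eps^3).
\end{equation}
By (\ref{coef}) we have $s_k=q_{k,2}(0)+O(w_k\eps^2)$, and so
\begin{equation}\label{L}
{\cal L}_k=\frac{(\ii u)^3}6\,q_{k,3}(0)+\frac{(\ii u)^2}2\,q_{k,2}'(0)(-\ii\partial)+\cdots,
\end{equation}
where the displayed coefficients are $O(w_k\eps)$ and the omitted ones are $O(w_k\eps^2)$.

Thus (\ref{duh}) first gives $f_j=e^{-S_ju^2/2}+{\cal O}(\eps)$ for all $j\le n$. Let $\tilde{\cal L}_k$ be ${\cal L}_k$ with $\partial$ replaced by $\partial-S_{k-1}u$. Substituting the first approximation into (\ref{duh}) yields
$$f_j=e^{-S_ju^2/2}P_j+{\cal O}(\eps^2),\qquad P_j=1+\sum_{k\le j}\tilde{\cal L}_k1.$$
A second substitution gives the stated expansion, with $P=1+\sum_{k\le n}\tilde{\cal L}_kP_{k-1}$. Each $\tilde{\cal L}_k$ raises the degree by at most $12$. Finally, $\|P-P_n\|\le C\eps^2$, and by (\ref{L}) and (\ref{skew}) the polynomial $P_n$ is within $C\eps^2$ of $1+\gamma_3(\ii u)^3/6$. \qed

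\begin{lemma}\label{Ldec}
For every integer $k\ge1$ there are constants $c,C$ such that, if $\eps\le c$, then
$$|f(u)|+|f''(u)|\le C|u|^{-k}\qquad\mbox{for }2\le|u|\le\pi\sigma.$$
\end{lemma}

\proof It suffices to prove for every $k$ that
\begin{equation}\label{dec}
|\me e^{\ii\theta X_n}|\le C(\sigma|\theta|)^{-k},\qquad 0<|\theta|\le\pi.
\end{equation}
Indeed, $f'''$ is bounded by (\ref{mom}), so for $2\le u\le\pi\sigma$ and $\eta=u^{-k}$,
$$|f''(u)|\le\eta^{-2}|f(u)-2f(u-\eta)+f(u-2\eta)|+C\eta,$$
and (\ref{dec}) with exponent $3k$ applies. Since $\ell\ge\eps^{-2}$, we may assume that $h$ is as large as the moments below require.

A ${\rm Beta}(b,b')$ variable $U$ satisfies, for integer $\nu\le b/2$,
$$\me U^{-\nu}=\prod_{i=1}^\nu\frac{b+b'-i}{b-i}\le\Big(\frac2{\me U}\Big)^\nu.$$
With $U_j$ as in (\ref{U}), put $\Lambda=\sum_{j<n-h}(j-1)U_j$. Then $\me\Lambda=ma_{n-h}\ge ma/5$, and $\Lambda/\me\Lambda$ is a convex combination of the variables $U_j/\me U_j$. By Jensen's inequality,
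\begin{equation}\label{neg}
\|1/\Lambda\|_\nu\le\frac{10}{ma}.
\end{equation}
Similarly $\|1/(1-U_{n-h})\|_\nu\le4m/h$, because $1-U_{n-h}$ is ${\rm Beta}(h,m)$. The variance of $X_n$ given $\tau$ is
$$V=\sum_{j<n}(j-1)U_j(1-U_j)\ge(1-U_{n-h})\Lambda.$$
So $\|1/V\|_k\le C/(\ell a)$ by the Cauchy--Schwarz inequality. Conditional independence of the edges now gives
$$|\me e^{\ii\theta X_n}|\le\me e^{-c\theta^2V}\le\min\{1,\,C(\ell a\theta^2)^{-k}\}.$$
This implies (\ref{dec}) if $a\le1$, since then $\sigma^2\le C\ell a$. It also does so if $a>1$ and $|\theta|\ge1/4$, since then $\sigma\le C\ell a$.

There remains the case $a>1$, $|\theta|<1/4$, in which $\sigma\asymp a\sqrt h$. We integrate by parts in the variable
$$\Gamma=E_{n-h+1}+\dots+E_n.$$
It has the ${\rm Gamma}(h)$ density $\rho$, and is independent of $E_1,\dots,E_{n-h}$ and of the ratios $E_i/\Gamma$ for $n-h<i\le n$. Condition on all these variables. Then $U_j=u_je^{-c_j\Gamma}$ with constants $0<u_j\le1$ and $0\le c_j\le1/m$, where $c_j\ge1/(2m)$ for $j<n-h$. Put $z=e^{-\ii\theta}-1$. Up to a constant factor of modulus one, $\me[e^{\ii\theta X_n}\,|\,\tau]$ equals $e^{\Psi(\Gamma)}$, where
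$$\Psi=\sum_{j<n}(j-1)\log(1+zU_j),\qquad \Psi'=-z\sum_{j<n}\frac{(j-1)c_jU_j}{1+zU_j}.$$
As $|z|\le1/4$, we have ${\rm Re}\,(1+zU_j)^{-1}\ge1/2$. Therefore
\begin{equation}\label{phase}
|\Psi'|\ge\frac{|z|}2\sum_{j<n}(j-1)c_jU_j\ge\frac{c\,|\theta|\Lambda}m.
\end{equation}
Termwise differentiation of the logarithmic series shows that
$$|\Psi^{(\nu)}|\le C|z|\sum_{j<n}(j-1)c_j^\nu U_j\le Cm^{1-\nu}|\Psi'|,\qquad\nu\ge1,$$
and hence $|(1/\Psi')^{(\nu)}|\le Cm^{-\nu}/|\Psi'|$.

Integrate $\int_0^\infty e^\Psi\rho$ by parts $k$ times, using $e^\Psi=(e^\Psi)'/\Psi'$. The boundary terms vanish, because $k<h\le m$, $|e^\Psi|\le1$, and $1/|\Psi'(y)|$ grows at most like $e^{y/m}$. After removing the conditioning we obtain
\begin{equation}\label{ibp}
|\me e^{\ii\theta X_n}|\le C\sum_{\nu=0}^km^{\nu-k}\,\me\left[|\Psi'(\Gamma)|^{-k}\,\frac{|\rho^{(\nu)}(\Gamma)|}{\rho(\Gamma)}\right].
\end{equation}
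The ratio $\rho^{(\nu)}/\rho$ is a sum of products of derivatives of $\log\rho$, with orders adding up to $\nu$. At $\Gamma$, the first derivative is $(h-1-\Gamma)/\Gamma$, and the $i$th, for $i\ge2$, is $\pm(i-1)!\,(h-1)/\Gamma^i$. So for every $i\ge1$ the $i$th derivative is $O(h^{-i/2})$ in each fixed $L^p$. By H\"older's inequality the ratio is $O(h^{-\nu/2})$ in $L^2$. Now (\ref{neg}), (\ref{phase}) and the Cauchy--Schwarz inequality bound (\ref{ibp}) by $C(|\theta|a\sqrt h)^{-k}$. This is (\ref{dec}). \qed

\section{Normal approximation at all stages}

The last two lemmas combine into a local expansion.

\begin{theorem}\label{T2}
There are absolute constants $c,C$ with the following property. If $\eps_n\le c$, then $|\gamma_3|\le C\eps_n$, and for every integer $k$, with $x=(k-\mu_n)/\sigma_n$,
$$\left|\sigma_n\prob[X_n=k]-\Phi'(x)\Big(1+\frac{\gamma_3}6(x^3-3x)\Big)\right|\le\frac{C\eps_n^2}{1+x^2}.$$
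\end{theorem}

\proof Let $P$ be as in Lemma \ref{Lexp}. The function $\hat g(u)=e^{-u^2/2}P(u)$ is the Fourier transform of $g(x)=\Phi'(x)\tilde P(x)$, where $\tilde P$ arises from $P$ on replacing each $(\ii u)^\nu$ by the $\nu$th Hermite polynomial. Fourier inversion, on the lattice and on the line, gives
$$(1+x^2)\,\sigma\prob[X_n=k]=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-\ii ux}(f-f'')\dd u,$$
$$(1+x^2)\,g(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{-\ii ux}(\hat g-\hat g'')\dd u.$$
Split both integrals at $|u|=\eps^{-\eta}$, where $\eta>0$ is a small absolute constant. This point is below $\pi\sigma$ for small $\eps$, as $\sigma\ge c/\eps$. By Lemma \ref{Lexp}, the inner parts differ by at most $C\eps^{3-C\eta}\le C\eps^{5/2}$. The outer parts are $O(\eps^3)$, by the Gaussian decay of $\hat g$ and by Lemma \ref{Ldec} with an exponent exceeding $1+3/\eta$. Hence
\begin{equation}\label{local}
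|\sigma\prob[X_n=k]-g(x)|\le\frac{C\eps^{5/2}}{1+x^2}.
\end{equation}
The theorem follows from the description of $P$ in Lemma \ref{Lexp}. \qed

\medskip
The extra half power of $\eps$ in (\ref{local}) allows us to find the order of $D_n$ even where the skewness vanishes.

\begin{theorem}\label{T3}
With $t_*$ as in Lemma \ref{Lt}, uniformly in $3\le n\le N$,
$$D_n\asymp\min\left\{1,~\Big|\frac nN-t_*\Big|\,\eps_n+\frac1N\right\}.$$
In particular, as $N\to\infty$, $(X_n-\mu_n)/\sigma_n$ converges in distribution to the standard normal law if and only if $n/N^{1/3}\to\infty$ and $N-n\to\infty$.
\end{theorem}

\proof Since $\Phi$ is continuous, $D_n$ is at least half of the largest atom of $X_n$. By Chebyshev's inequality,
\begin{equation}\label{atom}
D_n\ge\frac c{1+\sigma}.
\end{equation}
For small $\eps$, sum (\ref{local}) over the lattice. As $g$ has bounded total variation,
$$\prob[Z_n\le y]-\Phi(y)=\int_{-\infty}^y\Phi'(x)\big(\tilde P(x)-1\big)\dd x+O(\sigma^{-1}+\eps^{5/2})$$
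uniformly in $y$. The supremum over $y$ of the modulus of this integral is a norm of $P-1$, on the space of polynomials of degree at most $24$. It is therefore of order $\|P-1\|$. Differentiating the expansion of Lemma \ref{Lexp} three and four times at $0$ gives $|\gamma_3|+|\gamma_4|\le C\|P-1\|+C\eps^3$. The same lemma gives $\|P-1\|\le|\gamma_3|+C\eps^2$. Using (\ref{atom}) to absorb $\sigma^{-1}$ in the lower bound, we arrive at
\begin{equation}\label{two}
c\,(|\gamma_3|+|\gamma_4|)-C\eps^{5/2}\le D_n\le C\,(|\gamma_3|+\sigma^{-1}+\eps^2).
\end{equation}

If the first assertion failed, the ratio of its two sides would tend to $0$ or $\infty$ along some sequence of pairs $(n,N)$. Both sides are positive, so $N\to\infty$. Passing to a subsequence, we may assume that $n/N\to t$ and that one of the following three cases holds. In each of them the ratio is bounded away from $0$ and $\infty$, which is a contradiction.

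Suppose $\eps\to0$ and $t\ne t_*$. Since $\sigma^{-1}\le C\eps$ and $1/N\le\eps^2$, both sides are of order $\eps$, by (\ref{case1}) and (\ref{two}).

Suppose $\eps\to0$ and $t=t_*$. Then $\eps^2\asymp1/N$ and $\sigma\asymp N^{3/2}$. The two sides are of the same order by (\ref{case2}) and (\ref{two}).

Suppose $\eps$ is bounded away from $0$. Then $t\in\{0,1\}$, so the right side is of order one, and we must bound $D_n$ from below. If $\sigma$ is bounded, use (\ref{atom}). Otherwise we may assume $\sigma\to\infty$. By (\ref{orders}), $a\ge c\sigma\to\infty$ and $\ell$ is bounded. As $a\to\infty$ forces $n\to\infty$, it is $m$ that is bounded. Then $a\ge cn$, and by (\ref{a})
$$Z_n\le\frac{{n\choose2}-\mu_n}\sigma=\frac{ma+n-1}\sigma\le C.$$
So $D_n\ge1-\Phi(C)$.

Finally, $D_n\to0$ if and only if $\eps_n\to0$, which is the stated condition. \qed

\medskip
The criterion has a functional form. By (\ref{coef}) and (\ref{mom}), if $\eps\le1$ then
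$$\sum_{j\le n}\me|q_{j,2}(Z_{j-1})-s_j|\le C\eps,\qquad \sum_{j\le n}\me\delta_j^4+\max_{j\le n}s_j\le C\eps^2.$$
Let $j(s)=\max\{j\le n:S_j\le s\}$. If $\eps_n\to0$, the conditional variances summed up to $j(s)$ converge in probability to $s$, and Lindeberg's condition holds. These are the hypotheses of the martingale invariance principle \cite[Theorem VIII.3.33]{JS}, so
$$(Z_{j(s)},~s\in[0,1])\Rightarrow(B(s),~s\in[0,1]).$$
By Theorem \ref{T3}, this convergence holds only if $\eps_n\to0$. Thus the Gaussian regime fills the whole range between the two Poisson regimes of \cite{FGM}.

\end{document}
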